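\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clos}{clos}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\begin{document}

TITLE: Co-Dimension One Area-Minimizing Currents with $C^{1,\alpha}$ Immersed Boundary: The Sharp Angle Condition.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

ABSTRACT: Let $T$ be a co-dimension one area-minimizing current whose boundary is a finite sum of $C^{1,\alpha}$ submanifolds through the origin. Suppose one tangent cone of $T$ there is a hyperplane with constant orientation and positive multiplicity. Rosales proved that the support of $T$ is smooth near the origin if the submanifolds are tangent, with equal orientation, wherever they meet. We allow them to cross. We prove smoothness whenever the half-spaces bounded by their oriented tangent spaces intersect in a cone of characteristic exponent at most $1+\alpha$, and we give counterexamples for every larger exponent. In $\R^3$ we find all configurations of tangent lines, with non-empty intersection cone, which force smoothness.

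\section{Introduction}

This paper concerns the regularity of an $n$-dimensional area-minimizing current $T$ in $\R^{n+1}$ at a point where several pieces of $\partial T$ cross.

When $\partial T$ is one $C^{1,\alpha}$ submanifold, the boundary behavior of $T$ was settled by Hardt and Simon \cite{HS79} for multiplicity one, and by White \cite{W83} for any multiplicity. In particular, if a tangent cone at a boundary point fills a whole hyperplane, then the support of $T$ near that point is an analytic minimal hypersurface. Rosales, in Theorem 3.18 of \cite{R16}, extended this statement to \emph{tangentially immersed} boundaries. These are finite sums of $C^{1,\alpha}$ submanifolds which have the same oriented tangent space at every common point. If tangency is assumed only at the point under study, then \cite{R15} gives regularity outside a cusp. The sequel \cite{R18} keeps the tangency hypothesis. The theory in Riemannian manifolds \cite{St20} and in higher co-dimension \cite{DDHM},\cite{NR22},\cite{FR24} treats embedded boundaries.

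We replace tangency by an optimal condition on angles. Let $\alpha\in(0,1]$ and $\partial T=\sum_{\ell=1}^N\cur{\Gamma_\ell}$, where the $\Gamma_\ell$ are oriented $C^{1,\alpha}$ submanifolds through $0$. They may be repeated, and nothing is assumed about how they meet away from $0$. Suppose $T_0\Gamma_\ell$ is the oriented boundary of an open half-space $H_\ell\subset\R^n$. Suppose also that $T$ has at $0$ the tangent cone given by $\R^n$, with its usual orientation and with multiplicity
$$f=\theta+\sum_{\ell=1}^N 1_{H_\ell},\qquad \theta\geq1.$$
We assume throughout that $\Omega=\bigcap_\ell H_\ell$ is non-empty. Let $\gamma(\Omega)\geq 1$ be the degree of the positive homogeneous harmonic function on $\Omega$ which vanishes on $\partial\Omega$. The main result is:

{\bf Theorem \ref{main}:} \emph{If $\gamma(\Omega)\leq1+\alpha$, then near $0$ the support of $T$ is an analytic minimal graph over $\R^n$, and $T$ is oriented by its upward normal.}

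The case $\gamma(\Omega)=1$ is tangency at the single point $0$. It already contains the theorem of \cite{R16}, and it turns the partial regularity of \cite{R15} into full regularity. For two submanifolds whose oriented tangent spaces make an angle $\vartheta$, the condition reads $\vartheta\leq\pi\alpha/(1+\alpha)$. The threshold is exact:

{\bf Theorem \ref{sharp}:} \emph{For all $n\geq2$, $\alpha\in(0,1]$ and $\gamma>1+\alpha$ there is such a current $T$ with $\gamma(\Omega)=\gamma$ whose support is not a graph over $\R^n$ in any neighborhood of $0$.}

The tangent cone is nevertheless unique for every value of $\gamma(\Omega)$; see Theorem \ref{decay}. In $\R^3$ we can decide each configuration separately:

{\bf Theorems \ref{space},\ref{counter}:} \emph{Let $n=2$, and fix $\theta,H_1,\ldots,H_N$. The conclusion of Theorem \ref{main} holds for every $T$ as above if and only if one of the sectors cut out by the lines $\partial H_\ell$ has opening at least $\pi/(1+\alpha)$.}

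For example, it holds for two $C^{1,1}$ curves crossing transversally at any angle.

\subsection{Regularity}

As in \cite{HS79}, we approximate $T$ by harmonic graphs, prove that its height decays, and conclude that its sheets coincide. Three difficulties arise.

First, to reach the exponent $1+\alpha$ the errors due to the boundary must be quadratic, although the $\Gamma_\ell$ cannot be flattened simultaneously. We obtain such errors by gluing currents along slanted graphs (Lemma \ref{glue}).

Second, the linearized problem has several crossing interfaces. We write it as a minimization problem for non-negative functions, at most $f(y)$ of which are positive at $y$; for $f=1$ compare \cite{CL08}. We then use Almgren's frequency function \cite{A00}, which was applied to a single interface in \cite{DDHM},\cite{NR22}. The key step is the classification of homogeneous solutions in Lemma \ref{homogeneous}.

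Third, when $\gamma(\Omega)=1+\alpha$ the decay rate alone does not force the sheets to coincide, and minimality must be used once more (Lemma \ref{collapse}).

We finish with two ideas from \cite{R16}: slicing by two-dimensional planes, and passing to the multiplicity one current on $\spt T$. The regularity theorems of \cite{R15},\cite{R16} are not used.

\subsection{Counterexamples}

We let the boundary curves oscillate rapidly about their tangent lines. A sheet passing above or below such a curve could save area by moving to the level of the curve and reconnecting with the other sheets. All sheets are therefore held near the curves. If the sectors are narrow, this forces a flat tangent cone, even though the curves lie in no analytic graph.

\subsection{Future Work}

We do not treat the case $\Omega=\emptyset$. For $n\geq3$ and $\gamma(\Omega)>1+\alpha$ we do not decide each individual configuration. The conjectures in \cite{R16},\cite{R18} about tangent cones which are sums of half-hyperplanes are not addressed.

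\subsection{Outline}

Notation and known facts are in \S2 and \S3. Blow-ups are constructed in \S4 and analyzed in \S5. The main theorem is proved in \S6, and the remaining theorems in \S7. The gluing lemma is in the appendix.

\section{Notation}

Our references for currents are \cite{F69},\cite{S83}. Throughout, $n\geq2$.

\begin{itemize}
\item Points of $\R^{n+1}$ are written $x=(y,t)\in\R^n\times\R$. We write $\B_\rho(x)$ for open balls in $\R^{n+1}$, and $B_\rho$ for the open ball about $0$ in $\R^n$. Lebesgue measure is $|Z|$, and $a^\pm=\max\{\pm a,0\}$.
\item For an integer multiplicity $n$-current $T$, we let $\mu_T$ be its mass measure, $\ast\vec T$ its orienting unit normal, and $T_r$ its image under $x\mapsto x/r$. The \emph{projection} of $T$ is its image under $(y,t)\mapsto y$.
\item $\G(u,Z)$ is the upward oriented graph of $u$ over $Z\subset\R^n$. We omit $Z$ when it is the whole ball under consideration. We put $\E^n=\G(0,\R^n)$, and orient $\E^{n+1}=\cur{\R^{n+1}}$ so that the boundary of a subgraph is the upward oriented graph.
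\item A \emph{minimal function} is a solution of the minimal surface equation.
\item For an open cone $D\subset\R^n$, a Dirichlet eigenfunction of $D\cap S^{n-1}$ has \emph{exponent} $\mu>0$ if its eigenvalue is $\mu(\mu+n-2)$. The least exponent is $\gamma(D)$. A wedge of opening $\omega$ has $\gamma=\pi/\omega$.
\item Subharmonic functions are upper semicontinuous. A bounded subharmonic function lies in $W^{1,2}_{loc}$, and \emph{every} point is a Lebesgue point for it.
\end{itemize}

\section{Immersed Boundary}

Fix $\alpha\in(0,1]$, positive integers $\theta,N$, and unit vectors $\nu_1,\ldots,\nu_N\in\R^n$, not necessarily distinct. Set
$$H_\ell=\{y\cdot\nu_\ell>0\},\quad \Omega=\bigcap_\ell H_\ell,\quad f=\theta+\sum_\ell1_{H_\ell},\quad Q=\theta+N,\quad \C=f\E^n.$$
We always assume $\Omega\neq\emptyset$.

\begin{definition}\label{class}
$\TT^\alpha(\C)$ is the set of area-minimizing integral $n$-currents $T$ in a neighborhood of $0\in\R^{n+1}$ such that:
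\begin{enumerate}
\item[(1)] $\partial T=\sum_{\ell=1}^N\cur{\Gamma_\ell}$, where $\Gamma_\ell$ is an oriented embedded $C^{1,\alpha}$ submanifold through $0$ whose oriented tangent space at $0$ is $\partial(\E^n\res H_\ell)$;
\item[(2)] $\C$ is a tangent cone of $T$ at $0$.
\end{enumerate}
We call $T$ \emph{smooth at $0$} if, near $0$, the set $\spt T$ is the graph of an analytic minimal function $u$ with $u(0)=0$ and $\nabla u(0)=0$, and $\ast\vec T$ is its upward normal.
\end{definition}

The hyperplanes $L_\ell=\partial H_\ell$ are the \emph{walls}. The components of the complement of their union are the \emph{chambers}; among them are $\Omega$ and $-\Omega$. A \emph{facet} is a component of the set of points which lie on exactly one of the distinct walls. Since $\Omega\neq\emptyset$, half-spaces $H_\ell$ with the same wall are equal. So each facet $F$ separates a \emph{lower} chamber $D$ from an \emph{upper} chamber $D'$, and $f|_F=f(D)<f(D')$.

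We distinguish three types of configuration. To each we attach a polynomial $q$, minimal functions $M^c$ vanishing on all walls, and a number $\gamma_*$.
\begin{itemize}
\item Type I: there is one wall. We take $\Omega=\{y_1>0\}$, $q=y_1$, $M^c=cy_1$, and $\gamma_*=2$.
\item Type II: there are exactly two walls, and they are orthogonal. We take $\Omega=\{y_1,y_2>0\}$, $q=y_1y_2$, the helicoids $M^c=y_1\tan(cy_2)$, and $\gamma_*=3$.
\item Type III: all other cases. We take $q=M^c=0$. We let $\gamma_*=\gamma(\Omega)$ if $\gamma(\Omega)>2$, and otherwise we let $\gamma_*$ be the second exponent of $\Omega$.
\end{itemize}
In type III we have $\gamma_*>2$ by strict domain monotonicity, since the second exponent of a half-space is $2$. In types I and II all exponents are integers, by reflection. Thus in every type
\begin{equation}\label{gap}
\text{an exponent $\mu<\gamma_*$ of $\Omega$ satisfies $\mu=\gamma(\Omega)\leq2$.}
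\end{equation}

We collect the known facts that we need.

\begin{lemma}\label{known}
Let $T$ be an area-minimizing $n$-current in an open set $U\subset\R^{n+1}$.
\begin{enumerate}
\item[(a)] Suppose $U$ is diffeomorphic to a ball and $\partial T=0$. Then $T=\partial(u\E^{n+1})$ for an integer valued $u\in BV_{loc}(U)$, and each $\partial\cur{\{u\geq a\}}$ is area-minimizing. Outside a closed set of dimension at most $n-7$, $\spt T$ is a smooth hypersurface with locally constant multiplicity.
\item[(b)] Suppose $U=B_\rho\times\R$, $\partial T=0$, the projection of $T$ is $j\E^n$ with $j\geq0$, and $|t|\leq h\leq\epsilon(n)\rho$ on $\spt T$. Then over $B_{\rho/2}$ we have $T=\sum_{a=1}^j\G(u_a)$, for minimal functions $u_1\geq\ldots\geq u_j$ with $|\nabla^iu_a|\leq C(n,i)h\rho^{-i}$.
\item[(c)] Suppose $U=\B_1(x)$, and $\partial T$ is a sum of $N$ graphs over $(n-1)$-planes with $C^{1,\alpha}$ norms at most $K$. Then $\mu_T(\B_\rho(x))\leq C(n,N,\alpha,K)(1+\mu_T(U))\rho^n$ for $\rho<1$. Every sequence of blow-ups of $T$ at $x$ subconverges, together with its mass measures, to an area-minimizing cone whose density is that of $T$ at $x$.
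\item[(d)] Suppose $T$ is a cone with $\partial T=m\cur L$, where $L$ is an oriented $(n-1)$-plane and $m\geq1$. Then $T$ is either a sum of $m$ half-hyperplanes, each with boundary $\cur L$, or a rotation of a cone $\C$ of type I with $N=m$.
\end{enumerate}
\end{lemma}

{\bf Proof:} For (a) see \S\S27, 33, 37 of \cite{S83}. For (b), take $u=0$ above the slab. De Giorgi's theorem applies to $\{u\geq a\}$ for $1\leq a\leq j$. By the density estimates, the other level sets have no boundary over $B_{\rho/2}$.

Part (c) follows from the first variation bound $|\delta T(X)|\leq\int|X\wedge\vec{\partial T}|\,d\mu_{\partial T}$ and the monotonicity formula of \S3 of \cite{B77}, with Theorem 34.5 of \cite{S83}. Indeed, a boundary graph at distance $d$ from $x$ contributes to the derivative of $\rho^{-n}\mu_T(\B_\rho(x))$ an error of at most $C(d\rho^{-2}+\rho^{\alpha-1})1_{\{\rho>d\}}$. The integral of this error is bounded independently of $d$.

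Part (d) is a consequence of \cite{B77},\cite{HS79},\cite{W83}, recorded as Lemma 3.2 of \cite{R16}. $\square$

\section{Blow-Ups}

Given a minimal function $M$, let $\xi=(-\nabla M,1)/\sqrt{1+|\nabla M|^2}$, and define the excess
$$\EE(S,Z)=\int_{Z\times\R}(1-\ast\vec S\cdot\xi)\,d\mu_S .$$
It is subadditive in $S$. Since $\xi$ is divergence free, area-minimizing currents also minimize $\EE$. By Taylor's formula,
\begin{equation}\label{taylor}
\EE(\G(M+u,Z),Z)\leq\frac12\int_Z|\nabla u|^2,
\end{equation}
and the ratio of the two sides tends to $1$ as $\nabla M,\nabla u\to0$ uniformly.

\begin{definition}\label{sequence}
A \emph{blow-up sequence} consists of area-minimizing currents $T_k$ in $B_1\times\R$ with bounded masses, minimal functions $M_k\to0$ in $C^3(\clos B_1)$, and positive numbers $h_k\to0$, such that:
\begin{enumerate}
\item[(1)] $|t-M_k(y)|\leq\Lambda h_k$ on $\spt T_k$, with $\Lambda$ independent of $k$;
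\item[(2)] $T_k$ has the same boundary in $B_1\times\R$, and the same projection, as
$$S_k=\theta\G(M_k)+\sum_\ell\G(M_k+h_k\psi_{\ell,k},H_{\ell,k}).$$
Here $H_{\ell,k}$ is the supergraph, in the direction $\nu_\ell$, of a function on $L_\ell$ tending to $0$ in $C^1$, and $\psi_{\ell,k}\to\psi_\ell$ in $C^1(\clos B_1)$.
\end{enumerate}
The sequence has \emph{zero data} if every $\psi_\ell$ is zero.
\end{definition}

By scaling, we may use any ball $B_R$ in place of $B_1$. By Lemma \ref{known}(b), over compact subsets of a chamber $D$ the current $T_k$ is eventually a sum of $f(D)$ ordered graphs $u_{a,k}$. The bounded functions $(u_{a,k}-M_k)/h_k$ solve linear elliptic equations which converge to Laplace's equation. After passing to a subsequence, they converge in $C^2_{loc}(D\cap B_1)$ to harmonic functions
$$v_1\geq\ldots\geq v_{f(D)}.$$
We call these the \emph{sheets} on $D$. The collection of all sheets is a \emph{blow-up}. Below, $\EE$ is taken relative to $M_k$.

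The first lemma uses a touching argument familiar from viscosity theory; compare \cite{Sa07}.

\begin{lemma}\label{sub}
Let $M_k,h_k$ be as above, let $Z\subset B_1$ be open, and let $c\in\R$. Let $\Sigma_k\subset\{t\leq M_k+\Lambda h_k\}$ be the support of a stationary $n$-varifold in $\{y\in Z,\ t>M_k+ch_k\}$. Define $p(y)$ to be the supremum of $c$ and of all subsequential limits of $(t_k-M_k(y_k))/h_k$, where $(y_k,t_k)\in\Sigma_k$ and $y_k\to y$. Then $p$ is subharmonic in $Z$.
\end{lemma}

{\bf Proof:} The function $p$ is bounded and upper semicontinuous. So it suffices to show that $\Delta\phi(y)\geq0$ whenever a smooth $\phi$ touches $p$ strictly from above at $y$. If $p(y)=c$, then $\phi$ has a local minimum at $y$. If $p(y)>c$, then along a subsequence a vertical translate of the graph of $M_k+h_k\phi$ touches $\Sigma_k$ from above, over a point $y_k\to y$. By the maximum principle for stationary varifolds \cite{SW89}, the minimal surface operator applied to $M_k+h_k\phi$ is non-negative at $y_k$. It equals $h_k(\Delta\phi(y)+o(1))$. $\square$

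\begin{lemma}\label{energy}
Every blow-up sequence has the following properties.
\begin{enumerate}
\item[(a)] For $\rho<1$ we have $\EE(T_k,B_\rho)=O(h_k^2)$, and $\mu_{T_k}(Z\times\R)\leq2Q|Z|+o(1)$ for Borel sets $Z\subset B_\rho$. The sheets on $D$ lie in $W^{1,2}(D\cap B_\rho)$.
\item[(b)] At almost every point of a facet $F$, the traces of the upper sheets, counted with multiplicity, are the traces of the lower sheets together with the values $\psi_\ell$ for which $L_\ell\supset F$.
\item[(c)] Let $B'\subset B''\subset\subset B_1$ be concentric balls whose radii differ by $\delta>0$. Suppose that, over a neighborhood of $\clos B''$, the currents
$$S_k'=\sum_{i=1}^m\G(M_k+h_k\phi_{i,k},Z_{i,k})$$
have the same boundary and projection as $T_k$, where the $\phi_{i,k}$ are uniformly Lipschitz and $|\phi_{i,k}|\leq\Lambda'$. Suppose that for almost every $y$ the values $\phi_{i,k}(y)$ with $y\in Z_{i,k}$, in decreasing order, converge to $\hat v_1(y),\ldots,\hat v_{f(y)}(y)$. Then
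$$\int_{B'}\sum_a|\nabla v_a|^2\leq\liminf_k\sum_i\int_{Z_{i,k}\cap B''}|\nabla\phi_{i,k}|^2+\frac{C(\Lambda,\Lambda')}{\delta^2}\int_{B''\setminus B'}\sum_a|v_a-\hat v_a|.$$
\end{enumerate}
\end{lemma}

{\bf Proof:} (a) Lemma \ref{glue} with $S=S_k$, together with \eqref{poincare} and \eqref{taylor}, gives the excess bound. For unit vectors $\nu$ and large $k$ we have $1\leq2\nu_{n+1}+C(1-\nu\cdot\xi)$. Integrating this gives the mass bound. Finally, Fatou's lemma gives, for open $Z$,
\begin{equation}\label{fatou}
\int_Z\sum_a|\nabla v_a|^2\leq\liminf_k 2h_k^{-2}\EE(T_k,Z).
\end{equation}

(b) Let $\tilde T_k$ be the image of $T_k$ under $(y,t)\mapsto(y,(t-M_k(y))/h_k)$. On a hyperplane with unit normal $\nu$, the Jacobian of this map is at most $1+C|\nu-\xi|/h_k$. By (a) and Cauchy's inequality, the mass of $\tilde T_k$ over $Z\subset B_\rho$ is at most $C|Z|^{1/2}+o(1)$. So no mass concentrates over the walls, and $\tilde T_k$ converges to the sum of the graphs of all sheets. This sum therefore has the same boundary as $\sum_\ell\G(\psi_\ell,H_\ell)$.

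Test this equality with the form $\chi(y,t)\,dz$, where $dz$ is the volume form of the wall containing $F$ and $\chi$ is supported over a small ball centered on $F$. Writing $v'_a$ for the upper sheets, we get
$$\int_F\sum_a\chi(z,v_a')\,dz=\int_F\Big(\sum_a\chi(z,v_a)+\sum_{L_\ell\supset F}\chi(z,\psi_\ell)\Big)dz.$$
As $\chi$ is arbitrary, (b) follows.

(c) Apply Lemma \ref{glue} to $T_k-S_k'=\partial(\varphi_k\E^{n+1})$. On compact subsets of the chambers, $h_k^{-1}\int|\varphi_k(y,t)|\,dt$ converges boundedly almost everywhere to $\sum_a|v_a-\hat v_a|$. Over a neighborhood $Z$ of the walls, $h_k^{-1}\int|\varphi_k|\leq C|Z|+o(1)$, by \eqref{poincare} and (a). Now use \eqref{taylor} and \eqref{fatou}. $\square$

Consider now a blow-up with zero data. For $1\leq a\leq Q$, define on each chamber
$$w_a^+=(v_a)^+,\quad w_a^-=(v_{f+1-a})^-\quad\text{if }a\leq f,\qquad w_a^\pm=0\quad\text{if }a>f.$$
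Thus $w_1^\pm\geq w_2^\pm\geq\ldots$, and $v_a=w_a^+-w_{f+1-a}^-$. We denote the list of these $2Q$ \emph{entries} by $w=(w_i)$, and we also call $w$ a blow-up.

A \emph{competitor} for $w$ in a ball $B\subset\subset B_1$ is a finite list of bounded, non-negative, upper semicontinuous functions $\hat w_i\in W^{1,2}(B)$, with signs $\epsilon_i=\pm1$, such that:
\begin{itemize}
\item at \emph{every} $y\in B$, at most $f(y)$ of the $\hat w_i$ are positive;
\item almost everywhere outside a compact subset of $B$, the non-zero numbers $\epsilon_i\hat w_i(y)$ are the non-zero values of the sheets, with multiplicity.
\end{itemize}
Arranging the entries of each sign pointwise in decreasing order gives a competitor with the same Dirichlet energy.

\begin{lemma}\label{minimal}
Let $w$ be a blow-up with zero data.
\begin{enumerate}
\item[(a)] Each entry extends to a subharmonic function on $B_1$, and at most $f(y)$ entries are positive at any $y$. If $(y_k,t_k)\in\spt T_k$ and $y_k\to y\in B_1$, then all limit points of $(t_k-M_k(y_k))/h_k$ lie in $[-w_1^-(y),w_1^+(y)]$.
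\item[(b)] $\int_B|\nabla w|^2\leq\int_B|\nabla\hat w|^2$ for every competitor $\hat w$ in $B$.
\item[(c)] Suppose $r_j<1$, $\kappa_j>0$, and the functions $w(r_jy)/\kappa_j$ are uniformly bounded on $\clos B_1$. Then a subsequence converges, in $L^2(B_1)$ and locally uniformly in the chambers, to a blow-up with zero data.
\end{enumerate}
\end{lemma}

{\bf Proof:} (a) Fix $c>0$. For large $k$, the current $T_k$ has no boundary in $\{t>M_k+ch_k\}$. Write it there as in Lemma \ref{known}(a), with $u=0$ for large $t$. Lemma \ref{sub}, applied to $\partial\cur{\{u\geq a\}}$, gives a subharmonic extension of $\max\{w_a^+,c\}$. Applied to $T_k$, it gives the same function as for $a=1$, because the two agree almost everywhere. Let $c\to0$, and argue symmetrically for $w_a^-$. This proves subharmonicity and the last assertion.

The entries which are positive at $y$ are simultaneously positive on a set of density one at $y$. Near $y$, the cone $y-\Omega$ lies in a chamber where $f=f(y)$. So there are at most $f(y)$ such entries.

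(b) Take balls $B'\subset\subset B''\subset\subset B'''\subset\subset B$ concentric with $B$, where $B'$ contains the compact set in the definition of $\hat w$. Fix $\eta>0$, and consider the compact sets $K_i=\{\hat w_i\geq\eta\}\cap\clos B'''$. For some small $\sigma>0$ we have, for all $y$,
\begin{equation}\label{room}
\#\{i:\dist(y,K_i)\leq\sigma\}\leq\theta+\#\{\ell:y\cdot\nu_\ell\geq\sigma\}.
\end{equation}
Otherwise this fails at points $y_j\to y$ with $\sigma_j\to0$. But for large $j$ the left side is at most $\#\{i:y\in K_i\}\leq f(y)$, while the right side is at least $f(y)$.

Let $\phi_i$ be a mollification of $(\hat w_i-\eta)^+$ at a small scale less than $\sigma$. Let $\chi_\ell$ be a smooth cut-off, equal to $1$ where $y\cdot\nu_\ell\leq\sigma/2$ and to $0$ where $y\cdot\nu_\ell\geq\sigma$. Over a neighborhood of $\clos B''$ put
$$S_k'=\theta\G(M_k)+\sum_\ell\G(M_k+h_k\chi_\ell\psi_{\ell,k},H_{\ell,k})+\sum_i\big(\G(M_k+h_k\epsilon_i\phi_i)-\G(M_k)\big).$$
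For large $k$ this has the boundary and projection of $T_k$. By \eqref{room}, the negative copies of $\G(M_k)$ over the sets $\{\phi_i>0\}$ all cancel against the first two terms. So $S_k'$ is a sum of upward graphs, and Lemma \ref{energy}(c) applies. Since $\chi_\ell\psi_{\ell,k}\to0$ in $C^1$, we get
$$\int_{B'}|\nabla w|^2\leq\sum_i\int_{B''}|\nabla\phi_i|^2+\frac C{\delta^2}\sum_i\int_{B''\setminus B'}|\phi_i-\hat w_i|.$$
Let the mollification scale, and then $\eta$, tend to $0$. This gives $\int_{B'}|\nabla w|^2\leq\int_B|\nabla\hat w|^2$. Finally let $B'$ increase to $B$.

(c) Dilating $T_k$ by $1/r_j$ exhibits $w(r_jy)/\kappa_j$ as a blow-up with zero data. By (a) and Lemma \ref{energy}(a), for large $k$ the constant $\Lambda$ and the masses of this sequence are bounded independently of $j$. Take a diagonal sequence. $\square$

\section{Blow-Ups with Zero Data}

In this section $w$ is a blow-up with zero data. A chamber is \emph{collapsed} if all its sheets coincide. By the strong maximum principle, it is enough that they agree at one point.

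\begin{lemma}\label{facet}
Let $F$ be a facet with lower chamber $D$ and upper chamber $D'$.
\begin{enumerate}
\item[(a)] A sheet on $D$ and a sheet on $D'$, both with zero trace on $F$, together form a function which is harmonic across $F$.
\item[(b)] Suppose all sheets on one side have zero trace on $F$, or suppose $D'$ is collapsed. Then $D$ and $D'$ are both collapsed, and their sheets form one harmonic function vanishing on $F$.
\end{enumerate}
\end{lemma}

{\bf Proof:} (a) Let $V$ be the function formed by the two sheets, and let $v_a$ be the one on $D$. Take a small ball $B$ centered on $F$, and $\zeta\in C_c^\infty(B)$. The entries which make up $V$ on either side vanish on $F$. Set each of them to zero on the corresponding side, and append $(V+\zeta)^+$ and $(V+\zeta)^-$ to the list.

The new entries are upper semicontinuous and lie in $W^{1,2}(B)$. Of the old entries, only $w_i^+$ with $i<a$ and $w_i^-$ with $i<f(D)+1-a$ can be positive on $F$. There are $f(D)-1$ of these. So the new list is a competitor, and $\int_B|\nabla V|^2\leq\int_B|\nabla(V+\zeta)|^2$.

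(b) In either case, Lemma \ref{energy}(b) shows that all traces on both sides vanish. Since $f(D)\geq\theta\geq1$, we can apply (a) to every pair of sheets and use unique continuation. $\square$

For $\zeta\in C_c^\infty(B_1)$, mollifying $w_j$ shows that
\begin{equation}\label{parts}
\int\zeta w_j\,d(\Delta w_i)=-\int\nabla w_i\cdot\nabla(\zeta w_j).
\end{equation}
For small $s$, replacing $w_i$ by $(1+s\zeta)w_i$ gives a competitor. Hence, as measures,
\begin{equation}\label{outer}
w_i\,\Delta w_i=0.
\end{equation}
Composing $w$ with $y\mapsto(1+s\zeta(y))y$ also gives a competitor, because this map preserves $f$. These two variations give, for almost every $r$,
$$\int_{B_r}|\nabla w|^2=\int_{\partial B_r}w\cdot\partial_rw,\qquad \frac d{dr}\Big(r^{2-n}\int_{B_r}|\nabla w|^2\Big)=2r^{2-n}\int_{\partial B_r}|\partial_rw|^2.$$
Suppose $w\not\equiv0$, and put
$$\mathsf H(r)=r^{1-n}\int_{\partial B_r}|w|^2,\qquad I(r)=\frac{r^{2-n}}{\mathsf H(r)}\int_{B_r}|\nabla w|^2 .$$
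As in \cite{A00}, the two identities and Cauchy's inequality show that $\mathsf H>0$, that $r\mathsf H'=2I\mathsf H$, and that $I$ is non-decreasing. They also show that $I\equiv\mu$ only if $w$ is homogeneous of degree $\mu$. By subharmonicity, $\sup_{B_r}|w|^2\leq C\mathsf H(2r)$. So with $\mu=I(0+)$,
\begin{equation}\label{growth}
|w(y)|\leq C(n)\,|2y|^{\mu}\sup_{B_1}|w|\qquad\text{for } 0<|y|<1/2.
\end{equation}
By Lemma \ref{minimal}(c), the functions $w(ry)/\mathsf H(r)^{1/2}$ subconverge as $r\to0$ to a blow-up $w_0$ with zero data. Since $\mathsf H(sr)/\mathsf H(r)\to s^{2\mu}$, this \emph{tangent function} $w_0$ is non-zero and homogeneous of degree $\mu$.

We use Hopf's lemma in the following form. A positive harmonic function on $\{y_1>0\}\cap B_1$ is at least $cy_1$ near $0$, for some $c>0$. On $\{y_1,y_2>0\}\cap B_1$ it is at least $cy_1y_2$ near $0$.

\begin{lemma}\label{homogeneous}
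Suppose $w\not\equiv0$ is homogeneous of degree $\mu\in[1,\gamma_*)$. Then the configuration has type I or II, and there is a constant $c$ such that all sheets equal $cq$.
\end{lemma}

{\bf Proof:} Extend $w$ to $\R^n$ by homogeneity. For radial $\zeta$, Euler's identity and \eqref{parts} give
$$\int\zeta w_j\,d(\Delta w_i)-\int\zeta w_i\,d(\Delta w_j)=\int\nabla\zeta\cdot(w_i\nabla w_j-w_j\nabla w_i)=0.$$
Since $0\leq w_a^\pm\leq w_1^\pm$, \eqref{outer} gives $w_a^\pm\Delta w_1^\pm=0$. Therefore
\begin{equation}\label{cross}
w_1^+\Delta w_a^+=0\quad\text{and}\quad w_1^-\Delta w_a^-=0\qquad\text{for all }a.
\end{equation}

\emph{Step 1. On a chamber $D$ which is not collapsed, each entry is harmonic, and is either positive or identically zero.}

It suffices to show that no sheet changes sign. If $v_a$ does, then $\Delta w_a^+=\Delta w^-_{f+1-a}$ is a non-zero measure in $D$. By \eqref{cross}, both $w_1^+$ and $w_1^-$ vanish on its support. So all sheets vanish at some point of $D$, and $D$ is collapsed.

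\emph{Step 2. Let $F$ be a facet whose lower chamber $D$ is not collapsed. Then its upper chamber $D'$ is not collapsed, and every entry which is positive on $D$ is positive and harmonic on $D\cup F\cup D'$.}

The first claim is Lemma \ref{facet}(b). Suppose an entry, say $w_a^+$, is positive on $D$ and zero on $D'$. Let $b=f(D')+1-a$. On $D$ we have $w_b^-\leq w^-_{f(D)+1-a}=0$. So the $a$-th sheets, which are $w_a^+$ on $D$ and $-w_b^-$ on $D'$, both have zero trace on $F$. By Lemma \ref{facet}(a), they are odd reflections of each other near $F$. By Hopf's lemma, $\Delta w_a^+$ and $\Delta w_b^-$ then have positive density with respect to $\HH^{n-1}\res F$. Now \eqref{cross} shows that all sheets have zero trace on $F$. So $D$ is collapsed by Lemma \ref{facet}(b), a contradiction.

Thus an entry $w_i$ which is positive on $D$ is positive on $D'$. The entries which vanish on $D$ vanish on $F$, since every point is a Lebesgue point. Hence replacing $w_i$ by its harmonic extension in a small ball centered on $F$ gives a competitor. So $w_i$ is harmonic there.

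\emph{Step 3. The chamber $-\Omega$ is collapsed, and its sheet $v$ has zero trace on $\partial(-\Omega)$.}

Let $F\subset L_\ell$ be a facet of $-\Omega$, and let $D$ be its upper chamber. By Lemma \ref{facet}(b), it suffices to show that $D$ is collapsed. Suppose it is not.

Points of $F$ lie in none of the half-spaces $H_j$. So a generic segment from $F$ to any chamber contained in $H_\ell$ first enters $D$, and afterwards crosses facets only upward. By Step 2, any entry $w_i$ which is positive on $D$ is positive and harmonic in $H_\ell$ outside a finite union of subspaces of co-dimension two. These are removable.

Hopf's lemma now forces $\mu=1$. Applied to $w_i-c\,y\cdot\nu_\ell$, where $c=\inf_{H_\ell}w_i/(y\cdot\nu_\ell)$, it also gives $w_i=c\,y\cdot\nu_\ell$ on $H_\ell$. So all sheets on $D$ have zero trace on $F$. Then $D$ is collapsed by Lemma \ref{facet}(b), a contradiction.

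\emph{Step 4. Conclusion.}

If $v\equiv0$, then repeated use of Lemma \ref{facet}(b) gives $w\equiv0$. So $v$ restricts to a Dirichlet eigenfunction of exponent $\mu$. By \eqref{gap}, $\mu=\gamma(\Omega)\leq2$, and by symmetry we may assume $v>0$. In types I and II we get $v=cq$. Since $q$ vanishes on every wall, Lemma \ref{facet}(b) then shows that all sheets equal $cq$.

It remains to exclude type III. We work in a small ball about a relative interior point of a co-dimension two face of $-\Omega$; for $n=2$ this point is the origin. Every wall meeting the ball contains the face. Choose the polar angle $\vartheta$ about the face so that, in this ball, $-\Omega=\{-\omega<\vartheta<0\}$ with $\omega<\pi$. Then $\pi/\omega\leq\gamma(\Omega)\leq2$. As $\vartheta$ increases through $(0,\pi)$, all facets are crossed upward.

There is a facet at some angle in $(0,\omega)$. Indeed, if $\omega>\pi/2$, there is one at $\pi-\omega$. If $\omega=\pi/2$, then $\gamma(\Omega)\leq 2$ forces $-\Omega$ to be the whole right-angled wedge. As the type is not II, there is then a third wall containing the face. Let $\vartheta_1\in(0,\omega)$ be the least such angle.

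Let $\tilde v(\vartheta)=v(-\vartheta)$ be the even reflection of $v$. It is positive and harmonic for $0<\vartheta<\omega$, and it vanishes at $\vartheta=\omega$. By Step 3 and Lemma \ref{facet}(b), we have $w_1^-=\tilde v$ for $0<\vartheta<\vartheta_1$. Thus $w_1^-$ has a smooth positive trace at $\vartheta=\vartheta_1$. By Lemma \ref{facet}(b), the next chamber is not collapsed.

By Steps 1 and 2, $w_1^-$ is positive and harmonic for $\vartheta_1<\vartheta<\pi$. By \eqref{outer}, it is also harmonic across $\vartheta=\vartheta_1$. Unique continuation gives $w_1^-=\tilde v$ for $0<\vartheta<\omega$. So $w_1^-$ vanishes at $\vartheta=\omega\in(\vartheta_1,\pi)$, a contradiction. $\square$

\begin{lemma}\label{linear}
Suppose all sheets are bounded by $2$, and $|w(y)|=O(|y|\log(1/|y|))$ as $y\to0$. Then there is $c\in\R$ such that all sheets satisfy $|v_a-cq|\leq C|y|^{\gamma_*}$ in $B_{1/2}$, where $C$ depends only on $\C$.
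\end{lemma}

{\bf Proof:} We may assume $w\not\equiv0$. The hypothesis and $r\mathsf H'=2I\mathsf H$ give $\mu=I(0+)\geq1$. If $\mu\geq\gamma_*$, take $c=0$ and use \eqref{growth}.

Otherwise Lemma \ref{homogeneous} applies to a tangent function. So the type is I or II, $\mu=\deg q$, and all sheets of the tangent function coincide. Since $\mathsf H(r)\leq Cr^{2\mu}$, we get $\liminf_{r\to0}r^{-\mu}(v_1-v_Q)(re)=0$ for $e\in\Omega$. By Hopf's lemma, $\Omega$ is collapsed.

Applying Lemma \ref{facet}(b) downward from $\Omega$, we find that all sheets are restrictions of one bounded harmonic function on $B_1$ which vanishes on the walls. It is odd across each wall, so its Taylor series is $cq$ plus terms of degree at least $\gamma_*$. $\square$

\section{Regularity at Immersed Boundary Points}

Throughout this section $T\in\TT^\alpha(\C)$. Put $\beta=\alpha/2$ in type I, and $\beta=\alpha$ otherwise. Then $1+\beta<\gamma_*$.

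Suppose $T_{r_k}\to\C$ with $r_k\to0$, and suppose $c_k\to0$. The supports converge locally in Hausdorff distance. So we may restrict $T_{r_k}$ to $B_1\times(-1,1)$ and regard it as a minimizer in $B_1\times\R$. By the constancy theorem, its boundary and projection have the form given in Definition \ref{sequence}(2), with $M_k=M^{c_k}$. We take $\psi_{\ell,k}$ constant in the direction $\nu_\ell$. Because $M^{c_k}$ vanishes on the walls,
\begin{equation}\label{data}
\|h_k\psi_{\ell,k}\|_{C^{1,\alpha}}\leq Cr_k^\alpha .
\end{equation}

\begin{theorem}\label{decay}
$\C$ is the unique tangent cone of $T$ at $0$. For small $r$ there are numbers $c_r$ with $|c_r|\leq Cr^{\beta/2}$ such that
\begin{equation}\label{rate}
|t-M^{c_r}(y)|\leq Cr^\beta\quad\text{on }\spt T_r\cap\B_2(0).
\end{equation}
In particular, $|t|\leq C|y|^{1+\beta/2}$ on $\spt T$ near $0$.
\end{theorem}

{\bf Proof:} The set of tangent cones at $0$ is connected. In type I, Lemma \ref{known}(c),(d) show that each tangent cone is a rotation of $\C$ about the wall.

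In the other types $\C$ is the only tangent cone. Otherwise there are tangent cones $\C_k\to\C$ with $\C_k\neq\C$. Let $h_k$ be the height of $\spt\C_k$ over $B_1$; it is positive by the constancy theorem. With $M_k=0$ we obtain a blow-up with zero data which is homogeneous of degree one. It is non-zero by Lemma \ref{minimal}(a), since the height over $\clos B_{1/2}$ is $h_k/2$. This contradicts Lemma \ref{homogeneous}.

In type I, let $\mathcal M$ be the family of hyperplanes containing the wall. Otherwise, let it be the family of graphs of $M^c$ over $\clos B_3$ with $|c|\leq1/4$, where we take $c=0$ in type III. Put
$$d(r)=\min_{\Sigma\in\mathcal M}\ \sup_{x\in\spt T_r\cap\B_2(0)}\dist(x,\Sigma),\qquad\bar d(r)=\sup_{s\leq r}d(s).$$
We have shown that $\bar d(r)\to0$. We claim there are $\lambda\in(0,1/8)$ and $A$ such that, for all small $r$,
\begin{equation}\label{step}
d(\lambda r)\leq\lambda^\beta\max\{\bar d(r),Ar^\beta\}.
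\end{equation}

Fix $\lambda$, to be chosen below, and suppose no $A$ works. Then there are $r_k\to0$ such that $h_k=\max\{\bar d(r_k),kr_k^\beta\}\to0$ and $d(\lambda r_k)>\lambda^\beta h_k$. After rotating about the wall in type I, we have $T_{r_k}\to\C$, and the optimal surface at scale $r_k$ is the graph of $M_k=M^{c_k}$ with $c_k\to0$. By \eqref{data} we obtain a blow-up $w$ with zero data, whose sheets are bounded by $2$. Note that
\begin{equation}\label{family}
(M^{c_k+h_kc}-M^{c_k})/h_k\to cq,\quad\text{locally uniformly in $c$ and $y$.}
\end{equation}

Fix $s\in(0,1/4)$. Since $d(sr_k)\leq h_k$, there are $c_k'\to0$ with $|t-M^{c_k'}|\leq2sh_k$ on $\spt T_{r_k}$ over $B_s$. In types I and II, comparing heights at one point where $q\neq0$ gives $|c_k'-c_k|\leq C(s)h_k$. So by \eqref{family} there is $c(s)$ such that
$$|v_a-c(s)q|\leq2s\quad\text{on }B_s,\text{ for all sheets.}$$
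If $q\neq0$, this gives $|c(s)-c(s/2)|\leq Cs^{1-\deg q}$. Summing over dyadic $s$, we get $|w(y)|=O(|y|\log(1/|y|))$ in every type.

Let $c$ be given by Lemma \ref{linear}. Away from the walls we use graphical convergence. At the walls, where $q=0$, we use Lemma \ref{minimal}(a). Together with \eqref{family}, these give
$$|t-M^{c_k+h_kc}(y)|\leq(C\lambda^{\gamma_*}+o(1))h_k\quad\text{on $\spt T_{r_k}$ over }\clos B_{2\lambda}.$$
So $d(\lambda r_k)\leq(C\lambda^{\gamma_*-1}+o(1))h_k$, where $C$ depends only on $\C$. This is a contradiction if $\lambda$ is chosen with $C\lambda^{\gamma_*-1}<\lambda^\beta$. This proves \eqref{step}.

The right side of \eqref{step} is monotone in $r$, so $\bar d(\lambda r)$ obeys the same bound. Iteration gives $\bar d(r)\leq Cr^\beta$.

Now compare the optimal surfaces at scales $r$ and $r/2$. In type I the hyperplanes converge at rate $r^\beta$, and their limit must be $\spt\C$. Only two rotations of $\C$ have this support, so $\C$ is the unique tangent cone by connectedness. In type II we get $|c_{r/2}-c_r/2|\leq Cr^\beta$, whence $|c_r|\leq Cr^{\beta/2}$. $\square$

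From now on we restrict $T$ to a small cylinder about $0$. Let $\epsilon=\beta/5$. For a chamber $D$ and a small $r_0$, put
$$D^*=\{y\in D\cap B_{r_0}:\dist(y,\partial D)>|y|^{1+\epsilon}\}.$$
By Theorem \ref{decay}, Lemma \ref{known}(b) applies on the ball of radius $|y|^{1+\epsilon}/2$ about any $y\in D^*$. So over $D^*$ the current $T$ is a sum of minimal graphs $u_1\geq\ldots\geq u_{f(D)}$.

An \emph{inner cone} of $D$ is a connected open cone whose closure lies in $D\cup\{0\}$. Near $0$ it is contained in $D^*$. We say $T$ is \emph{collapsed over $D$} if the $u_a$ coincide near $0$ on some inner cone. By the strong maximum principle, they then coincide near $0$ on every inner cone.

\begin{lemma}\label{collapse}
If $\gamma(D)<1+\beta$, or if $\gamma(D)=1+\alpha$ and $D\neq-\Omega$, then $T$ is collapsed over $D$.
\end{lemma}

{\bf Proof:} Write $\gamma=\gamma(D)$ and $g=u_1-u_{f(D)}$. By \eqref{rate}, $0\leq g\leq C|y|^{1+\beta}$. Fix a unit vector $e\in D$. Suppose for contradiction that $g(re)>0$ for all small $r$.

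\emph{Step 1. There is no $\gamma'>\gamma$ with $g(re)=o(r^{\gamma'})$.}

Otherwise we can choose $r_k\to0$ with $g(sr_ke)\leq s^{\gamma'}g(r_ke)$ for all $s\leq1$. The functions $g(r_ky)/g(r_ke)$ solve linear equations which converge to Laplace's equation. By Harnack's inequality, they subconverge to a positive harmonic function $G$ on $D$, with $G(se)\leq s^{\gamma'}$ for $s\leq1$. Choose a smooth inner cone $D_0\ni e$ with $\gamma(D_0)<\gamma'$. The maximum principle in $D_0\cap B_1$ gives $G(se)\geq cs^{\gamma(D_0)}$ with $c>0$, a contradiction.

This proves the lemma when $\gamma<1+\beta$. From now on $\gamma=1+\alpha$. The type is then not I, so $\beta=\alpha$.

\emph{Step 2. The leading coefficient of $g$ is positive.}

We have $|\nabla^iu_a|\leq C|y|^{1+\beta/2-i(1+\epsilon)}$. Schauder estimates give $|\nabla^ig|\leq C|y|^{\gamma-i(1+\epsilon)}$ for $i\leq2$. Subtracting the minimal surface equations for $u_1$ and $u_{f(D)}$, we get
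$$|\Delta g|\leq C|y|^{\gamma-2+\beta-4\epsilon}=C|y|^{\gamma-2+\epsilon}\quad\text{in }D^*.$$
Write $y=\exp(s)\,\omega$ with $\omega\in S^{n-1}$, and put
$$\tilde g=|y|^{-\gamma}g,\quad\kappa=2\gamma+n-2,\quad\mathcal L_\pm=\partial_s^2\pm\kappa\partial_s+\Delta_\omega+\gamma(\gamma+n-2).$$
Then $\tilde g$ is bounded and $\mathcal L_+\tilde g=O(\exp(\epsilon s))$.

Let $\Phi>0$ be the first eigenfunction of $D\cap S^{n-1}$. Since $D$ is convex, we can normalize it so that $\Phi\leq\frac12\dist(\cdot,\partial D)$. Then $z=(\Phi-\exp(\epsilon s))^+$ is supported in $D^*$ for $s<\log r_0$. By Kato's inequality, $\mathcal L_-z\geq-C\exp(\epsilon s)$. The function $a(s)=\int\tilde gz\,d\omega$ satisfies, in the sense of distributions,
\begin{equation}\label{green}
\Big(a'+\kappa a-2\int\tilde g\,\partial_sz\,d\omega\Big)'=\int z\,\mathcal L_+\tilde g-\int\tilde g\,\mathcal L_-z .
\end{equation}
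The right side is at most $C\exp(\epsilon s)$. So $a'+\kappa a=b+O(\exp(\epsilon s))$ with $b$ non-increasing. As $a$ is bounded,
$$a(s)=\int_{-\infty}^0\exp(\kappa\tau)\,b(s+\tau)\,d\tau+O(\exp(\epsilon s)).$$
The integral is non-increasing in $s$. Thus $m=\lim_{s\to-\infty}a(s)\geq0$ exists, and $a(s)\leq m+C\exp(\epsilon s)$. If $m=0$, Harnack's inequality gives $g(re)\leq Cr^{\gamma+\epsilon}$, contrary to Step 1. So $m>0$.

\emph{Step 3. A blow-up with distinct sheets but equal traces.}

Take $r_k\to0$, $h_k=r_k^\alpha$ and $M_k=M^{c_{r_k}}$. By \eqref{data} and \eqref{rate}, a subsequence of $T_{r_k}$ is a blow-up sequence with $\psi_\ell\in C^{1,\alpha}$. On $D$ let $G=v_1-v_{f(D)}$ and $\tilde G=|y|^{-\gamma}G$. Then $\int\tilde G\Phi\,d\omega=m$ for all $s<0$.

Apply \eqref{green} to $\tilde G$ and $z=(\Phi-\delta)^+$, and let $\delta\to0$. The left side tends to $0$ as a distribution. Also $\mathcal L_-z=\sigma_\delta+O(\delta)$, where $\sigma_\delta$ is the non-negative measure $|\nabla\Phi|\,\HH^{n-2}\res\{\Phi=\delta\}$. So $\int\tilde G\,d\sigma_\delta\to0$ in $L^1_{loc}(ds)$. Near a facet, $\Phi$ is smooth with non-zero gradient. Hence $G$ has zero trace on every facet of $D$.

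\emph{Step 4. Contradiction with minimality.}

Since $D\neq-\Omega$, it is the upper chamber of some facet $F$. All sheets on $D$ have the same trace on $F$. By Lemma \ref{energy}(b), this trace is shared by the lower sheets and by each $\psi_\ell$ with $L_\ell\supset F$. By Schauder estimates, all sheets are Lipschitz in a small ball $B$ centered on $F$.

Pair each lower sheet with a different upper sheet, in any way. This gives Lipschitz functions $V_1,\ldots,V_j$ on $B$, where $j\geq\theta\geq1$. Label the remaining upper sheets $W_\ell$, one for each $\ell$ with $L_\ell\supset F$.

Choose $\delta_k\to0$ with $\partial H_{\ell,k}\cap B\subset\{|y\cdot\nu_\ell|<\delta_k\}$ for these $\ell$. Let $\chi_k$ be a cut-off equal to $0$ for $y\cdot\nu_\ell\leq\delta_k$ and to $1$ for $y\cdot\nu_\ell\geq2\delta_k$, with $|\nabla\chi_k|\leq2/\delta_k$. Since $W_\ell-\psi_\ell$ vanishes on $F$, the functions
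$$W_{\ell,k}=\psi_{\ell,k}+\chi_k(W_\ell-\psi_\ell)$$
are uniformly Lipschitz. Their energies on $H_{\ell,k}$ converge to the energy of $W_\ell$. For $\zeta\in C_c^\infty(B)$, apply Lemma \ref{energy}(c) to
$$\G(M_k+h_k(V_1+\zeta))+\sum_{i=2}^j\G(M_k+h_kV_i)+\sum_{L_\ell\supset F}\G(M_k+h_kW_{\ell,k},H_{\ell,k}),$$
with $\spt\zeta\subset B'$, and let $B'$ increase to $B$. We get $\int_B|\nabla V_1|^2\leq\int_B|\nabla(V_1+\zeta)|^2$, so $V_1$ is harmonic.

The pairing was arbitrary. So every sheet on $D$ is the analytic continuation of one fixed lower sheet. Hence $G\equiv0$, contrary to $m>0$. $\square$

It remains to pass from the chambers to a full neighborhood of $0$. Fix a unit vector $e\in\Omega$, and write $y=(z,s)$ with $s=y\cdot e$ and $z\in e^\perp$. Since $e\cdot\nu_\ell>0$, we may shrink the cylinder so that all the $\Gamma_\ell$ are graphs over the variable $z$, with the same orientation.

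For $j\geq1$, let $R_j$ be the multiplicity one current, oriented like $T$, on the set of interior regular points where $T$ has multiplicity at least $j$. Since $\mu_T=\mu_{R_j}+\mu_{T-R_j}$, the current $R_j$ is area-minimizing.

\begin{lemma}\label{slice}
Let $W=Z\times(s_0,s_1)$ be compactly contained in the base of the cylinder, where $Z\subset e^\perp$ is a ball. Suppose that, over a neighborhood of each end $\clos Z\times\{s_i\}$, the current $T$ is a sum of ordered upward minimal graphs. Let $n_j^i$ be the number of distinct graphs there which have multiplicity at least $j$. Then $n_j^0\leq n_j^1$. If equality holds, then $\partial R_j=0$ in $W\times\R$.
\end{lemma}

{\bf Proof:} Let $\Gamma=\bigcup_\ell\Gamma_\ell$. Off $\Gamma$, the locally flat chain $\partial R_j$ is supported in the interior singular set. So it vanishes there, by 4.1.20 of \cite{F69}. By Lemma \ref{known}(c), the $\delta$-neighborhood of $\Gamma$ locally has $\mu_T$-measure $O(\delta)$. Cutting $R_j$ off in this neighborhood and letting $\delta\to0$ shows that $\partial R_j$ has locally finite mass. So $\partial R_j$ is an integer rectifiable current carried by $\Gamma$.

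Slice by the planes $\{z\}\times\R^2$. Orient the slices so that upward graphs give curves running toward increasing $s$. For almost every $z\in Z$, the slice of $R_j$ is an integral $1$-current whose boundary lies in the finite set $\Gamma\cap(\{z\}\times\R^2)$. Two $C^1$ maps have equal derivatives almost everywhere on the set where they agree. So for almost every $z$, the $\Gamma_\ell$ through any point $p$ of this finite set have the same oriented tangent space at $p$. This space is transverse to the slicing plane.

Lemma \ref{known}(d) therefore applies to a tangent cone of $T$ at $p$. By Lemma \ref{known}(b), near a suitable small circle about $p$ in the slicing plane, $T$ consists of smooth graphs close to this cone. There are two cases.
\begin{itemize}
\item The cone is a sum of half-hyperplanes, each with boundary $\cur{T_p\Gamma_\ell}$. Then every arc of the slice crosses the circle outward.
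\item The cone has type I. Apply Lemma \ref{collapse} at $p$ to both chambers, which have $\gamma=1$. Then exactly one arc of the slice of $T$ crosses inward, exactly one crosses outward, and the latter has the larger multiplicity.
\end{itemize}
In both cases the net outflow of the slice of $R_j$ at $p$ is non-negative. These outflows add up to $n_j^1-n_j^0$, which proves the inequality. If equality holds, then almost every slice of $\partial R_j$ vanishes over $W$. As $\Gamma$ is a union of graphs over $z$, this gives $\partial R_j=0$ there. $\square$

\begin{theorem}\label{main}
Let $T\in\TT^\alpha(\C)$. If $\gamma(\Omega)\leq1+\alpha$, then $T$ is smooth at $0$. For any value of $\gamma(\Omega)$, the same conclusion holds if $T$ is collapsed over $\Omega$.
\end{theorem}

{\bf Proof:} By Lemma \ref{collapse}, it suffices to prove the second statement. Apply Lemma \ref{slice} with $j=1$ and $W=\{|z|<\delta r,\ |s|<r\}$. Here $\delta$ and $r$ are so small that the ends lie near $0$ in inner cones of $-\Omega$ and $\Omega$. Then $1\leq n_1^0\leq n_1^1=1$.

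So $R_1$ is area-minimizing without boundary in $W\times\R$. By the constancy theorem, its projection has multiplicity one. By Theorem \ref{decay} and Lemma \ref{known}(b), near $0$ the current $R_1$ is the upward graph of one minimal function $u$, with $u(0)=0$ and $\nabla u(0)=0$. Minimal functions are analytic, and $R_1$ has the support and orientation of $T$. $\square$

\section{Immersed Boundaries in Space}

We now take $n=2$, so that the chambers are sectors. Both directions of the classification use the fact that a horizontal sheet can be moved vertically at arbitrarily small cost.

\begin{lemma}\label{swap}
Let $G$ be harmonic and non-constant near the closure of a disk $B\subset\R^2$, and let $c\in\R$. There are $\zeta\in C_c^\infty(B)$ and a Lipschitz function $V$ on $\R^2$, equal to $c$ outside a compact set, such that
$$\int_{\R^2\setminus B}|\nabla V|^2+\int_B\big(|\nabla(\max\{G,V\}+\zeta)|^2+|\nabla\min\{G,V\}|^2\big)<\int_B|\nabla G|^2.$$
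\end{lemma}

{\bf Proof:} On $B$, let $V$ be the value of $G$ at the center. For $\zeta=0$, the two integrals over $B$ are equal. Since $\max\{G,V\}$ is not harmonic, some $\zeta$ gives a strict gain. Outside $B$, let $V$ interpolate logarithmically to $c$ across a large annulus. Its energy there can be made less than the gain. $\square$

\begin{theorem}\label{space}
Let $n=2$. If some chamber has opening at least $\pi/(1+\alpha)$, then every $T\in\TT^\alpha(\C)$ is smooth at $0$.
\end{theorem}

{\bf Proof:} Let $D$ be such a chamber. By Theorem \ref{main}, we may assume $D\neq\pm\Omega$. By Lemma \ref{collapse}, $T$ is collapsed over $D$ and over $-D$. Exchanging these if necessary, we have $f(-D)=\theta+p$ and $f(D)=Q-p$ with $p\leq N/2$.

The line bisecting $\pm D$ bounds open half-planes $\Pi^\pm\supset\pm\Omega$. Going around the origin from $-\Omega$ to $\Omega$, in either direction, one crosses every facet upward. One route passes through $D$, and the other through $-D$.

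For each chamber, let $n_j$ be the number of distinct graphs of multiplicity at least $j$ over its inner cones near $0$. About each point $y$ of a facet near $0$, take a rectangle with side $\delta|y|$ parallel to $e$ and other side $\delta^2|y|$, where $\delta$ is small and fixed. Its ends lie in inner cones of the two adjacent chambers. These rectangles cover the projection of $\spt\partial T\setminus\{0\}$ near $0$. By Lemma \ref{slice}, $n_j$ does not decrease when a facet is crossed upward. If it is unchanged, then $R_j$ has no boundary along that facet.

Since $n_1(\pm D)=1$, we have $n_1=1$ on every chamber meeting $\Pi^-$. So $R_1$ has no boundary over $\Pi^-$.

Next, $n_{Q-p}(\Omega)\geq n_{Q-p}(D)=1$. The other graphs over $\Omega$ thus have total multiplicity at most $p$, and so $n_{p+1}(\Omega)=1=n_{p+1}(\pm D)$. Hence $n_{p+1}=1$ on every chamber meeting $\Pi^+$. So $R_{p+1}$ has no boundary over $\Pi^+$.

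Let $R$ equal $R_1$ over $\Pi^-$ and $R_{p+1}$ over $\Pi^+$. These two currents agree over inner cones of $\pm D$. So near $0$ the flat chain $\partial R$ is supported in $\{0\}$, and therefore vanishes. Also $\mu_T=\mu_R+\mu_{T-R}$. As in Theorem \ref{main}, near $0$ we have $R=\G(M)$ for a minimal function $M$ with $M(0)=0$ and $\nabla M(0)=0$.

Suppose $T$ is not collapsed over $\Omega$. Then it has there a graph $u$ with, say, $g=u-M>0$. Since $g(re)=o(r)$, there are $r_k\to0$ with $g(sr_ke)\leq s\,g(r_ke)$ for $s\leq1$. By Harnack's inequality, $g_k(y)=g(r_ky)/g(r_ke)$ subconverges smoothly to a harmonic function $G$ on $\Omega$. It is non-constant, since $G(e)=1$ and $G(se)\leq s$.

Put $h_k=g(r_ke)/r_k$ and $M_k(y)=M(r_ky)/r_k$. Take $V,\zeta$ from Lemma \ref{swap}, with $c=0$ and $B\subset\subset\Omega$. In $T_{r_k}$, replace $\G(M_k)$ by $\G(M_k+h_kV)$. Then over $B$ replace the pair of functions $g_k,V$ by the pair $\max\{g_k,V\}+\zeta$, $\min\{g_k,V\}$. By \eqref{taylor}, which is asymptotically an equality, this lowers the excess for large $k$. That is impossible.

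So $T$ is collapsed over $\Omega$, and Theorem \ref{main} applies. $\square$

\begin{theorem}\label{counter}
Let $n=2$. If every chamber has opening less than $\pi/(1+\alpha)$, then there is $T\in\TT^\alpha(\C)$ whose support is not a graph over $\R^2$ in any neighborhood of $0$.
\end{theorem}

{\bf Proof:} Let $\gamma_0=\min_D\gamma(D)>1+\alpha$. Fix $\mu\in(1+\alpha,\gamma_0)$, and $b>0$ with $(1+\alpha)(1+b)\leq\mu$. Choose $C_0$ so that, for each chamber $D$, the harmonic measure of $D\cap\partial B_1$ in $D\cap B_1$ is at most $C_0|y|^{\gamma_0}$. Fix $\lambda\in(0,1/2)$ and $\epsilon\in(0,2^{-\mu})$ with
\begin{equation}\label{constants}
2\epsilon+C_0\lambda^{\gamma_0}<\lambda^\mu .
\end{equation}
Let $\psi(s)=\epsilon|s|^\mu\sin(|s|^{-b})$. The bounds $|\psi'|\leq C|s|^{\mu-1-b}$ and $|\psi''|\leq C|s|^{\mu-2-2b}$ show that $\psi\in C^{1,\alpha}([-1,1])$.

Let $\tau_\ell$ be a unit vector along $L_\ell$. For small $\rho$, let $T^\rho$ be an integral current of least mass with the same boundary as
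$$\theta\G(0,B_\rho)+\sum_\ell\G(\psi(y\cdot\tau_\ell),H_\ell\cap B_\rho).$$
Its mass is at most $C\rho^2$, and its projection is $f\E^2\res B_\rho$. By the convex hull property, $|t|\leq\epsilon\rho^\mu\leq(\rho/2)^\mu$ on its support.

We claim that if $\rho$ is small enough, then for all $r\leq\rho/2$
\begin{equation}\label{pin}
|t|\leq r^\mu\text{ on $\spt T^\rho$ over }B_r\quad\Longrightarrow\quad|t|\leq(\lambda r)^\mu\text{ on $\spt T^\rho$ over }B_{\lambda r}.
\end{equation}
Granting this, $T=T^\rho$ satisfies $|t|\leq C|y|^\mu$ on its support. So its tangent cone at $0$ is $\C$, and $T\in\TT^\alpha(\C)$. It is not smooth at $0$, because $\psi$ is not analytic. By Theorem \ref{main}, it is therefore not collapsed over $\Omega$, which proves the theorem.

Suppose \eqref{pin} fails for $\rho_k\to0$ and $r_k\leq\rho_k/2$. Let $T_k=(T^{\rho_k})_{r_k}$, $h_k=r_k^{\mu-1}$ and $K_k=r_k^{-b}$. Over $B_1$ we have $|t|\leq h_k$ on $\spt T_k$. The boundary of $T_k$ lies over the walls, at height
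$$h_k\,\epsilon|s|^\mu\sin(K_k|s|^{-b}),\qquad s=y\cdot\tau_\ell .$$

\emph{Step 1. If $(y_k,t_k)\in\spt T_k$, with $y_k$ on a wall and $y_k\to y_0\in B_1\setminus\{0\}$, then $\limsup|t_k|/h_k\leq\epsilon$. The same holds along any subsequence.}

Otherwise, by symmetry and after passing to a subsequence, $\lim t_k/h_k>c>\epsilon$ for some $c$. Translate $(y_k,0)$ to the origin and dilate by $K_k$. Take coordinates in which the wall is $\{y_1=0\}$. The new height scale is $h_k'=K_kh_k=r_k^{\mu-1-b}$, which tends to $0$.

Along a subsequence, the boundary heights divided by $h_k'$ converge in $C^1_{loc}$ to $a\sin(\omega y_2+\omega_0)$, where $0<a\leq\epsilon$ and $\omega\neq0$. The masses are locally bounded, by Lemma \ref{known}(c) applied to $T^{\rho_k}$ at scale $\rho_k/2$. So on every disk $B_R$ we have a blow-up sequence with $M_k=0$, with one boundary curve, and with lower multiplicity at least one. A diagonal subsequence gives bounded sheets on the two half-planes.

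By Lemma \ref{sub}, $\max\{v_1,c\}$ extends to a bounded subharmonic function on $\R^2$ which exceeds $c$ at the origin. By Liouville's theorem it is constant. Hence $v_1\equiv c_1>\epsilon$ on both half-planes. On the other hand, Lemma \ref{energy}(b) shows that some sheet $G$ on the upper half-plane is non-constant.

Apply Lemma \ref{swap} to $G$, the constant $c_1$, and a disk $B$ compactly contained in that half-plane. Replacing $v_1$ by $V$, and then making the exchange in $B$, lowers the total energy of the sheets. This modification is compactly supported in some $B_R$.

We show that this contradicts Lemma \ref{minimal}(b). The function $\Psi=a\sin(\omega y_2+\omega_0)\cosh(\omega y_1)$ is harmonic. Let $M_k$ be the minimal function on $B_{3R}$ with boundary values $h_k'\Psi$. Then $M_k/h_k'\to\Psi$ in $C^3(\clos B_{2R})$. Relative to $M_k$, our sequence has zero data on $B_{2R}$, and its sheets are $v_i-\Psi$.

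Near the wall, $v_1-\Psi=w_1^+$ is positive. So at most $f-1$ of the other entries are positive at any point of the wall. Deleting the positive and negative parts of $v_1-\Psi$, and inserting those of $V-\Psi$, thus gives a competitor. Once the entries are ordered, it remains a competitor after the exchange in $B$, which takes place away from the wall. Since $\Psi$ is harmonic, subtracting it from every sheet does not alter the change in energy. So this competitor has less energy than $w$. The contradiction proves Step 1.

\emph{Step 2. Proof of \eqref{pin}.}

Return to $T_k$. By Lemma \ref{known}(b), its graphs over each chamber, divided by $h_k$, subconverge to ordered harmonic functions $v_i$ bounded by $1$.

Fix a chamber $D$ and an open set $Z\subset\subset B_1\setminus\{0\}$. By Step 1, for large $k$ the set $\spt T_k\cap\{y\in Z,\ t>2\epsilon h_k\}$ has no points over the walls. So its part over $D$ supports a stationary varifold in $\{y\in Z,\ t>2\epsilon h_k\}$. By Lemma \ref{sub}, $(v_1-2\epsilon)^+1_D$ extends subharmonically across the sides of $D$. Since every point is a Lebesgue point, the extension vanishes on these sides. By upper semicontinuity and the maximum principle,
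$$v_1\leq2\epsilon+C_0|y|^{\gamma_0}\quad\text{in }D\cap B_1.$$
Now apply Lemma \ref{sub} to all of $T_k$, with $c=2\epsilon$. It gives
$$t/h_k\leq2\epsilon+C_0\lambda^{\gamma_0}+o(1)\quad\text{on $\spt T_k$ over }\clos B_\lambda .$$
The same bound holds for $-t$. By \eqref{constants}, \eqref{pin} then holds for large $k$, a contradiction. $\square$

\begin{theorem}\label{sharp}
Let $n\geq2$, $\alpha\in(0,1]$, $\theta\geq1$ and $\gamma>1+\alpha$. There are a cone $\C$ with $\gamma(\Omega)=\gamma$ and a current $T\in\TT^\alpha(\C)$ whose support is not a graph over $\R^n$ in any neighborhood of $0$.
\end{theorem}

{\bf Proof:} Write a planar sector $\Omega$ of opening $\pi/\gamma$ as the intersection of two half-planes. Add further half-planes containing $\Omega$ until every chamber has opening at most $\pi/\gamma$. Theorem \ref{counter} then gives the case $n=2$. For $n>2$, take the product with $\R^{n-2}$. It is area-minimizing by slicing, and $\gamma(\Omega\times\R^{n-2})=\gamma$. $\square$

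\appendix
\section{Appendix}

Here $\EE$ is the excess relative to a minimal function $M$, as in \S4.

\begin{lemma}\label{glue}
Let $B'\subset B''\subset\subset B$ be concentric balls in $\R^n$, where $B'$ and $B''$ have radii $\rho$ and $\rho+\delta$. Let $T,S$ be integer rectifiable $n$-currents of finite mass in $B\times\R$, supported in $\{|t-M|\leq h\}$, with the same boundary and the same projection. Then $T-S=\partial(\varphi\E^{n+1})$ for an integer valued $\varphi\in BV$ vanishing where $|t-M|>h$. For open $Z\subset B$,
\begin{equation}\label{poincare}
\int_{Z\times\R}|\varphi|\leq2h\,(\mu_T+\mu_S)(Z\times\R).
\end{equation}
If $T$ is area-minimizing, then
$$\EE(T,B')\leq\EE(S,B'')+\frac{18h}{\delta^2}\int_{(B''\setminus B')\times\R}|\varphi|.$$
\end{lemma}

{\bf Proof:} The cycle $T-S$ is the boundary of $\varphi\E^{n+1}$ for some integer valued $\varphi\in BV_{loc}$, which is constant above the slab and below it. The two constants agree because the projection of $T-S$ vanishes, and we take them to be $0$. Integration along vertical lines gives \eqref{poincare}.

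Center the balls at $0$. For $s\in(0,h)$ put
$$\zeta(y)=s-3h+\frac{6h}\delta(|y|-\rho),\qquad A=\{t<M+\zeta\},\qquad A'=\{t>M-\zeta\},$$
$$S'=S+\partial\big((\varphi^+1_A-\varphi^-1_{A'})\E^{n+1}\big).$$
Over $B'$ the slab misses $A\cup A'$, so $S'=S$ there. Near $\partial B''$ and outside $B''$ the slab lies in $A\cap A'$, so $S'=T$ there. Hence $\EE(T,B'')\leq\EE(S',B'')$.

By the chain rule in $BV$, we have $\nabla\varphi^+=\lambda\nabla\varphi$ and $-\nabla\varphi^-=(1-\lambda)\nabla\varphi$ for a Borel function $0\leq\lambda\leq1$. The function $\lambda'=\lambda1_A+(1-\lambda)1_{A'}$ takes values in $[0,1]$, and it vanishes on the slab over $B'$. For almost every $s$, the product rule gives
$$S'=S\res(1-\lambda')+T\res\lambda'+\G(M+\zeta)\res\varphi^++\G(M-\zeta)\res\varphi^-.$$
Both graphs appear with the \emph{upward} orientation, because $A$ is a subgraph and $A'$ is a supergraph. By subadditivity and \eqref{taylor},
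$$\EE(S',B'')\leq\EE(S,B'')+\EE(T,B''\setminus B')+\frac{18h^2}{\delta^2}\int_{B''\setminus B'}\big(\varphi^+(y,M+\zeta)+\varphi^-(y,M-\zeta)\big)\,dy.$$
Subtract $\EE(T,B''\setminus B')$ and average over $s\in(0,h)$. $\square$

\end{document}
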